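\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA*}{Assumption A}
\newtheorem*{assumptionB*}{Assumption B}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\EQ{{\mathbb E}^{\mathbb Q}}
\def\F{{\mathcal F}}
\def\FF{{\mathbb F}}
\def\C{{\mathcal C}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\RC{{\mathcal R}}

\title[Private signals in mean field games of timing]{Equilibrium selection by private signals in mean field games of timing and models for bank runs}
\author{Claude}
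\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a continuous-time global games theorem for mean field games of timing with strategic complementarities. Each player observes a diffusion through her own Brownian noise of size $\sigma$ and chooses when to exit. For $\sigma=0$ there may be a continuum of equilibria. We show that, unless a run at time zero is self-fulfilling, all equilibria of the mean field game and of the $n$-player games converge to a single stopping time as $\sigma\to0$ and $n\to\infty$. This time is optimal for one agent who regards the fraction of departed players as uniformly distributed. For regular payoffs the error is $O((\sigma+1/n)^\gamma)$ for every $\gamma<1$. When the fundamental is a Brownian motion whose value at the opening of the game is uncertain, the equilibrium is exactly unique below an explicit and sharp noise level, even for path-dependent payoffs with endogenous default.
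\end{abstract}

\maketitle

\section{Introduction}

In the banking model of Diamond and Dybvig \cite{DD}, a run and the absence of a run are both equilibria, and the model does not say which will occur. The theory of global games, due to Carlsson and van Damme \cite{CvD} and Morris and Shin \cite{MS98,MS03}, removes this indeterminacy in static games. If each player sees the fundamental through a small private noise, one equilibrium survives. In it the marginal player holds the \emph{Laplacian belief}: she regards the fraction of players who run as uniform on $[0,1]$. Rochet and Vives \cite{RV} built their analysis of the lender of last resort on this fact.

Carmona, Delarue and Lacker \cite{CDL} introduced mean field games of timing in response to an attempt by Gossner to carry the Rochet--Vives model to continuous time. The assets of the bank follow a process $B$, depositor $i$ observes $X^i=B+\sigma W^i$, and she withdraws at a stopping time of her own signal. As explained in \cite{CDL}, the private noises are there to eliminate unwanted equilibria. Under complementarities, \cite{CDL} proves that an equilibrium exists and, with a continuity assumption, that there is an earliest and a latest one. It leaves open whether the private noises eliminate anything, and when the run takes place.

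The static theory does not settle these questions, and its dynamic versions can fail: multiplicity returns in the regime change game of Angeletos, Hellwig and Pavan \cite{AHP} and in the exit games of Chassang \cite{Ch}. Moreover, a player's type is now a path. The fraction of depositors who have left depends on the whole history of $B$, so the problem of a single depositor is not Markovian even when the payoff is.

We answer both questions for games in which a player earns a flow $f$ until she exits, and the exits of others lower this flow. The main result, Theorem \ref{th:selection}, treats a diffusion $B$ and a flow $f(t,B_t,m_t)$, where $m_t$ is the fraction of players who have left. As $\sigma\to0$, every equilibrium converges to the solution $\tau_*$ of
\[
\sup_\tau\ \E\int^\tau\!\int_0^1f(t,B_t,u)\,du\,dt .
\]
The same holds for all Nash equilibria of the $n$-player games, with no relation required between $n$ and $\sigma$. Strategies are not assumed symmetric, Markovian or of threshold type, and they may use correlation devices. The initial value of $B$ may be common knowledge, as long as an immediate run is not self-fulfilling. The second result, Theorem \ref{th:unique}, gives exact uniqueness at a positive noise level for a Brownian fundamental and path-dependent flows. Under a Lipschitz condition, each $n$-player game then has a unique Nash equilibrium as well, and it converges to the mean field equilibrium at rate $n^{-1/2}$.

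Uniqueness results for mean field games of optimal stopping, such as those in \cite{Be,BDT}, use monotonicity conditions of Lasry--Lions type, which have the opposite sign to ours. With complementarities, the literature describes the set of equilibria without selecting among them; see Nutz \cite{Nu}, Ferrari and Pajola \cite{FeP}, and Cosso, D'Andolfi and Dumitrescu \cite{CDD}. Nutz, San Martin and Tan \cite{NST} study which equilibria are limits of $n$-player equilibria. Selection by a vanishing \emph{common} noise was obtained for certain mean field games of control in \cite{DF,CD}. In economics, Frankel and Pauzner \cite{FP} and He and Xiong \cite{HX} obtain uniqueness results from public Brownian shocks combined with frictions which keep the players from moving together. There are no such frictions here. The closest works on private information are those of Frankel, Morris and Pauzner \cite{FMP}, who prove limit uniqueness and selection of potential maximizers in static games with a real state, and of Kov\'a\v c and Steiner \cite{KS} and Mathevet and Steiner \cite{MaS}, who extend the Laplacian calculus to multistage games with a fixed fundamental. We know of no earlier selection theorem for a privately observed fundamental which evolves in continuous time.

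The proof of exact uniqueness adapts the translation argument of \cite{FP,FMP}; see also \cite{Ma}. The proof of selection has two halves. That players do not exit later than $\tau_*$ follows from the contagion argument of \cite{CvD}, run at each fixed date. The harder half is that they do not exit earlier, because the value of waiting depends on the future behavior of the others. We bound all equilibria from below by a monotone equilibrium of an auxiliary game, and perturb the latter by adapted shifts of the signal, as in Bismut's integration by parts \cite{Bi}. Up to a small error, the resulting identity is a weak form of the smooth fit condition for the Laplacian problem. We then choose a shift for which all terms have the same sign, in the manner of Pohozaev \cite{Po}, and deduce that weak smooth fit forces optimality.

The results have three limitations. Players observe only their signals, not the withdrawals. Exact uniqueness, as opposed to uniqueness in the limit, is proved only without drift and with an uncertain opening value. Finally, the first-come-first-served payoff of \cite[Section 2]{CDL} is not of the type considered here; see \cite[Proposition 3.7]{CDL} for the conflict between such payoffs and complementarity.

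Section \ref{se:runs} presents a bank run model, and Section \ref{se:results} states the results. Section \ref{se:general} constructs extremal equilibria and proves uniqueness. Section \ref{se:fit} develops the weak smooth fit principle, and Section \ref{se:proof} proves selection for regular flows. The appendix removes the regularity assumption.

\section{A Model for Bank Runs with Fire Sales}\label{se:runs}

The state of the assets of a bank follows
\begin{equation}\label{eq:B}
dB_t=\beta(B_t)\,dt+dW^0_t,\qquad B_0=0 .
\end{equation}
Withdrawals are irreversible and are allowed during $[t_0,T]$, where $0\le t_0<T<\infty$. Let $m_t$ be the fraction of deposits withdrawn by time $t$. The bank can repay a fraction $L(B_t)$ without fire sales, where $L:\R\to\R$ is continuous and $L(x+\lambda)\ge L(x)+\lambda/\ell$ for all $\lambda\ge0$ and some $\ell>0$. A depositor who stays earns an excess return $r(B_t)$, and she bears losses at rate $\kappa$ while fire sales are under way. We take $r$ continuous and strictly increasing, with $0<\inf r<\sup r<\kappa$. Withdrawing at time $\tau$ thus pays $\int_{t_0}^\tau f(t,B_t,m_t)\,dt$, where
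\begin{equation}\label{eq:RV}
f(t,x,u)=r(x)-\kappa1_{\{u>L(x)\}} .
\end{equation}
In a path-dependent variant the damage is permanent. With the endogenous default time of \cite{CDL} and a settlement delay $\Delta\ge0$, the flow is
\begin{equation}\label{eq:default}
r(B_t)-\kappa1_{\{\zeta\le t+\Delta\}},\qquad \zeta=\inf\{s\in[t_0,T):m_s>L(B_s)\},\quad\inf\emptyset=\infty .
\end{equation}

\subsubsection*{\textbf{Public Monitoring}}
Suppose that everyone observes $B$.

\begin{proposition}
For $u\in[0,1]$, let $\tau^u$ maximize $\E\int_{t_0}^\tau f(t,B_t,u)\,dt$. It is an equilibrium for all depositors to withdraw at $\tau^u$.
\end{proposition}
\begin{proof}
Here $m_t=1_{\{t\ge\tau^u\}}$. Since $f$ is nonincreasing in its last argument, every stopping time $\theta$ satisfies $\int_{\tau^u}^\theta f(t,B_t,m_t)\,dt\le\int_{\tau^u}^\theta f(t,B_t,u)\,dt$, the integrals being signed. The right side has nonpositive expectation.
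\end{proof}

Thus each prescribed degree of pessimism $u$ gives an equilibrium, and the model does not predict the time of the run.

\subsubsection*{\textbf{Private Signals}}
Suppose now that depositor $i$ observes only $B+\sigma W^i$, and that an immediate run is not self-fulfilling, in the sense of (A.3) below. Theorem \ref{th:selection} shows that, for small $\sigma$, every equilibrium is close to the optimal stopping time for the flow
\[
\bar f(x)=r(x)-\kappa\min\{1,(1-L(x))^+\}.
\]
The zero of $\bar f$ is the threshold of the static global game. The run occurs when $B$ falls to a free boundary lying at or below this threshold. Depositors therefore tolerate some illiquidity, and the amount is computed from a one-dimensional obstacle problem.

\section{Games of Timing with Private Signals: Main Results}\label{se:results}

Let $W^0,W^1,\ldots$ be independent Wiener processes. Let $B$ solve \eqref{eq:B}, where $\beta$ is bounded and has two bounded continuous derivatives. For $\sigma>0$ set $X^i=B+\sigma W^i$, and abbreviate $W=W^1$ and $X=X^1$. Let $U^0,U^1,\ldots$ be random variables with an arbitrary joint law, independent of the Wiener processes. They represent sunspots and randomization devices. All filtrations are augmented.

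Write $\C=C([0,T])$, with the supremum norm $\|\cdot\|$. Let $\M$ be the set of nondecreasing right-continuous functions from $[t_0,T)$ to $[0,1]$, ordered pointwise. A \emph{flow} is a measurable function $f:[t_0,T)\times\C\times\M\to\R$ which is nonincreasing in its last argument and satisfies $|f(t,b,m)|\le C(1+\|b\|)$. The monotonicity is our complementarity assumption.

\subsection{The $n$-player game and the mean field game}
A \emph{strategy} of player $i$ is a $[t_0,T]$-valued stopping time of the filtration generated by $U^i$ and $X^i$. A \emph{rule} is a Borel map $\theta:\C\to[t_0,T]$ such that $\theta(X)$ is an $\FF^X$-stopping time.

\begin{definition}
Strategies $\tau^1,\ldots,\tau^n$ form a \emph{Nash equilibrium} if each $\tau^i$ maximizes
\[
\E\int_{t_0}^{\tau^i}f(t,B,m^{-i})\,dt,\qquad\text{where }m^{-i}_t=\frac1n\#\{j\ne i:\tau^j\le t\}.
\]
A \emph{mean field equilibrium} (MFE) is a strategy $\tau$ of player $1$ which maximizes $\E\int_{t_0}^{\tau}f(t,B,m)\,dt$, where $m_t=\PP(\tau\le t\,|\,B,U^0)$ is held fixed. It is \emph{strong} if $\tau=\theta(X)$ for a rule $\theta$.
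\end{definition}

Equilibria of both kinds exist for every flow, by Lemma \ref{le:extremal}.

\subsection{Selection}

\begin{assumptionA*}\ 
\begin{enumerate}
\item[(A.1)] The flow has the form $f(t,b_t,m_t)$, where $f(t,x,u)$ is bounded, Borel, strictly increasing in $x$ and nonincreasing in $u$.
\item[(A.2)] There are $K,c_0>0$ such that $f(t,-K,0)\le-c_0$ and $f(t,K,1)\ge c_0$ for all $t$.
\item[(A.3)] Either $t_0>0$, or $\sup_\theta\E\int_0^\theta f(t,B_t,1)\,dt>0$, the supremum being over $\FF^B$-stopping times $\theta\le T$.
\end{enumerate}
\end{assumptionA*}

We call $f$ \emph{regular} if $f_x$, $f_u$ and $f_{xu}$ exist, are bounded and are continuous in $(x,u)$, and if $f_x$ is bounded away from zero on $\{|x|\le R\}$ for every $R$. The \emph{Laplacian flow} is
\[
\bar f(t,x)=\int_0^1f(t,x,u)\,du .
\]

\begin{theorem}\label{th:selection}
Suppose assumption \textbf{A} holds. There is a unique $\FF^B$-stopping time $\tau_*$ with values in $[t_0,T]$ which maximizes $\E\int_{t_0}^\tau\bar f(t,B_t)\,dt$. For $n\ge2$, let $\mathcal E(\sigma,n)$ be the supremum of $\E|\tau^i-\tau_*|$ over all Nash equilibria of the $n$-player game and all players $i$. Let $\mathcal E(\sigma,\infty)$ be the supremum of $\E|\tau-\tau_*|$ over all MFEs. Then
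\[
\mathcal E(\sigma,n)\to0\qquad\text{as }\ \sigma+1/n\to0,\quad 2\le n\le\infty .
\]
If $f$ is regular, then for each $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that, for all $\sigma$ and $n$,
\[
\mathcal E(\sigma,n)\le C_\gamma(\sigma+1/n)^\gamma .
\]
\end{theorem}

\begin{remark}
Condition (A.3) cannot be dropped. If it fails, then $\tau\equiv0$ is an MFE for every $\sigma$, whatever $\tau_*$ may be.

The exponent of $\sigma$ cannot exceed $1$ in general. Suppose $\beta=0$ and $\tau_*$ is not deterministic. By Borell's inequality \cite{Bo}, the probability that an event of $B$ and an event of $X$ disagree is smallest, among events of given probabilities, for parallel half-spaces. Applying this to $\{\tau_*\le t\}$ and $\{\theta(X)\le t\}$ and integrating in $t$ gives $\E|\theta(X)-\tau_*|\ge c\sigma$ for all rules $\theta$ and all $\sigma\le1$.
\end{remark}

\subsection{Uniqueness}
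When $t_0>0$, the value $B_{t_0}$ at the opening of the game is not common knowledge, just as in a static global game. In this case no limit is needed.

\begin{assumptionB*}\ 
\begin{enumerate}
\item[(B.1)] $\beta=0$, $t_0>0$, and $f(t,b,m)$ depends on $b$ only through its restriction to $[t_0,T]$.
\item[(B.2)] There is $\ell>0$ such that $f(t,b+\lambda,m')>f(t,b,m)$ for every constant $\lambda>\ell\sup_s(m'_s-m_s)^+$.
\end{enumerate}
\end{assumptionB*}

Condition (B.2) says that a rise of more than $\ell\delta$ in the fundamental outweighs additional withdrawals of size $\delta$. It holds for both \eqref{eq:RV} and \eqref{eq:default}, and it requires no continuity.

\begin{theorem}\label{th:unique}
Set $q=\sigma\ell/\sqrt{2\pi t_0}$.
\begin{enumerate}[(i)]
\item If assumption \textbf{B} holds and $q<1$, there is a unique MFE, and it is of the form $\theta(X)$.
\item Suppose in addition that, for some $c>0$ and all $\lambda\ge0$,
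\begin{equation}\label{eq:lip}
f(t,b+\lambda,m')-f(t,b,m)\ge c\Big(\lambda-\ell\sup_s(m'_s-m_s)^+\Big).
\end{equation}
Then each $n$-player game has a unique Nash equilibrium. It is of the form $(\theta_n(X^i))_{i\le n}$, and $\E|\theta_n(X)-\theta(X)|\le C(1-q)^{-1}n^{-1/2}$, where $C$ depends only on $(t_0,T,\ell)$.
\item For any $(\sigma,\ell,t_0)$ with $q>1$, some flow satisfying assumption \textbf{B} has at least three strong MFEs.
\end{enumerate}
\end{theorem}

The threshold $q=1$ is the one known for static Gaussian games of regime change \cite{MS04}, and (iii) is essentially that static example. The content of (i) is that neither the dynamics nor the length of the horizon lowers the threshold.

\section{Extremal equilibria and the proof of uniqueness}\label{se:general}

Given a filtration and a progressive process $g$ with $\E\int|g_t|\,dt<\infty$, call $\tau$ \emph{optimal for $g$} if it maximizes $\E\int_{t_0}^\tau g_t\,dt$. We use the following standard facts \cite{EK}. There are a smallest and a largest optimal time. The smallest is the first time at which $\int_{t_0}^\cdot g$ meets its Snell envelope. Enlarging the filtration by an independent random variable changes neither the envelope nor these two times.

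\begin{lemma}\label{le:comparison}
Let $\tau$ and $\tau'$ be optimal for $g$ and $g'$. If $g\le g'$, then $\tau\wedge\tau'$ is optimal for $g$ and $\tau\vee\tau'$ is optimal for $g'$. If $g<g'$, then $\tau\le\tau'$ a.s.
\end{lemma}
\begin{proof}
Comparing $\tau$ with $\tau\wedge\tau'$, and $\tau'$ with $\tau\vee\tau'$, gives
\[
\E\int1_{\{\tau'\le t<\tau\}}g_t\,dt\ \ge\ 0\ \ge\ \E\int1_{\{\tau'\le t<\tau\}}g'_t\,dt .
\]
Both claims follow.
\end{proof}

For a rule $\theta$, let $m^\theta_t(b)=\PP(\theta(b+\sigma W)\le t)$. With $\xi_1,\xi_2,\ldots$ independent and uniform on $[0,1]$, define the flow
\begin{equation}\label{eq:fn}
f_n(t,b,m)=\E f(t,b,\widehat m),\qquad\widehat m_s=\frac1n\sum_{j=1}^{n-1}1_{\{\xi_j\le m_s\}} .
\end{equation}
The signals are independent given $B$. Hence $(\theta(X^i))_{i\le n}$ is a Nash equilibrium for $f$ if and only if $\theta(X)$ is an MFE for $f_n$. The next lemma is a version of the lattice argument in \cite{CDL}, and it reduces everything to strong MFEs.

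\begin{lemma}\label{le:extremal}
For every flow $f$ there are strong MFEs $\underline\theta{}^f$ and $\overline\theta{}^f$, both nondecreasing in $f$, with the following properties. Every MFE satisfies $\underline\theta{}^f(X)\le\tau\le\overline\theta{}^f(X)$. Every Nash equilibrium satisfies $\underline\theta{}^{f_n}(X^i)\le\tau^i\le\overline\theta{}^{f_n}(X^i)$ for all $i$.
\end{lemma}
\begin{proof}
Rules modulo null sets form a complete lattice, in which infima and suprema are attained along countable families \cite[Appendix B]{CDL}. Let $\mathrm{BR}^f(\theta)$ be the largest optimal time for $\E[f(t,B,m^\theta(B))\,|\,\F^X_t]$. By Lemma \ref{le:comparison}, it is nondecreasing in $\theta$ and in $f$. By Tarski's theorem, $\overline\theta{}^f=\sup\{\theta:\theta\le\mathrm{BR}^f(\theta)\}$ is a fixed point. It is therefore a strong MFE, and it is nondecreasing in $f$.

Given a Nash equilibrium, let $\theta$ be the least rule such that $\tau^i\le\theta(X^i)$ for all $i$. Then
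\[
\E[f(t,B,m^{-i})\,|\,B,W^i,U^i]\le f_n(t,B,m^\theta(B)).
\]
Lemma \ref{le:comparison} gives $\tau^i\le\mathrm{BR}^{f_n}(\theta)(X^i)$ for all $i$. Thus $\theta\le\mathrm{BR}^{f_n}(\theta)$, and so $\theta\le\overline\theta{}^{f_n}$. For an MFE, the inequality $\tau\le\theta(X)$ gives $m\ge m^\theta(B)$, and the same argument applies. The lower bounds are symmetric.
\end{proof}

Throughout the rest of the paper, $\rho=(1+\sigma^2)^{-1/2}$. In this section we also write $\iota_t=(t/t_0)\wedge1$ and $M=(\sigma\sqrt{2\pi t_0})^{-1}$, so that $q=\sigma^2\ell M$.

\begin{proposition}\label{pr:slide}
Let $q<1$ and $\epsilon\ge0$. Suppose the flows $f$ and $f'$ satisfy (B.1), and that $f'(t,b+\lambda,m')>f(t,b,m)$ whenever $\lambda>\ell(\epsilon+\sup_s(m'_s-m_s)^+)$. If $\theta$ and $\theta'$ are strong MFEs for $f$ and $f'$, then
\[
\theta(X)\le\theta'(X+\delta\iota)\ \text{ a.s.}\qquad\text{for every }\delta>\delta_*:=\frac{\ell\epsilon}{\rho^2(1-q)} .
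\]
\end{proposition}
\begin{proof}
Call $\delta>0$ \emph{good} if the inequality holds. Write $m=m^\theta$ and $m'=m^{\theta'}$. The process $N^t=B-\rho^2X_{\cdot\wedge t}$ is independent of $\F^X_t$. Thus $\theta'(X)$ is optimal for $g'(X)$, where
\[
g'_t(x)=\E f'\big(t,\rho^2x_{\cdot\wedge t}+N^t,m'(\rho^2x_{\cdot\wedge t}+N^t)\big).
\]
The laws of $X$ and $X+\delta\iota$ are equivalent, with a density which depends only on the path up to $t_0$. Optimality on $[t_0,T]$ is equivalent to conditional optimality given $\F^X_{t_0}$, so it is unaffected by this density. Consequently $\theta'(X+\delta\iota)$ is optimal for
\[
g'_t(X+\delta\iota)=\E\big[f'\big(t,B+\rho^2\delta\iota,m'(B+\rho^2\delta\iota)\big)\,\big|\,\F^X_t\big].
\]
By Lemma \ref{le:comparison}, $\delta$ is good as soon as
\begin{equation}\label{eq:good}
\rho^2\delta>\ell\epsilon+\ell\sup_s\big(m'_s(B+\rho^2\delta\iota)-m_s(B)\big)^+\quad\text{a.s.}
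\end{equation}
In particular, all large $\delta$ are good.

If $\delta'$ is good, then $m(B)\ge m'(B+\delta'\iota)$. The laws of $\sigma W$ and $\sigma W+\lambda\iota$ differ by at most $M|\lambda|$ on every event. The supremum in \eqref{eq:good} is therefore at most $M|\delta'-\rho^2\delta|$, and $\delta$ is good whenever
\[
\rho^2\delta>\ell\epsilon+\ell M|\delta'-\rho^2\delta|\qquad\text{for some good }\delta'.
\]
This inequality is an open condition on $(\delta,\delta')$. Since $1-\rho^2=\sigma^2\rho^2$, on the diagonal it reads $\delta>\delta_*$. Let $\delta_0\ge\delta_*$ be minimal such that all of $(\delta_0,\infty)$ is good. If $\delta_0>\delta_*$, then taking $\delta'$ slightly above $\delta_0$ shows that a neighborhood of $\delta_0$ is good, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{th:unique}}
(i) Take $f'=f$ and $\epsilon=0$ to get $\E\overline\theta{}^f(X)\le\E\underline\theta{}^f(X+\delta\iota)$ for all $\delta>0$. As $\delta\to0$, the law of $X+\delta\iota$ converges in total variation to that of $X$. Hence $\overline\theta{}^f=\underline\theta{}^f$, and Lemma \ref{le:extremal} concludes.

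(ii) We first check that $f_n$ inherits \eqref{eq:lip}. If $m'\le m+\delta$ with $\delta\in[0,1]$, build $\widehat m'$ from the uniform variables $\xi_j+\delta$ mod $1$. Then $\sup_s(\widehat m'_s-\widehat m_s)^+\le n^{-1}\#\{j<n:\xi_j\ge1-\delta\}$, which has mean at most $\delta$. Thus (i) applies to $f_n$, and Lemma \ref{le:extremal} gives a unique Nash equilibrium.

By \eqref{eq:lip} and the Dvoretzky--Kiefer--Wolfowitz inequality, $|f_n-f|\le c\ell\epsilon$ with $\epsilon=C/\sqrt n$. Apply Proposition \ref{pr:slide} to the pairs $(f_n,f)$ and $(f,f)$, with $\delta=2\delta_*$. We obtain $\theta_n(X)\vee\theta(X)\le\theta(X+\delta\iota)$, so
\[
\E(\theta_n(X)-\theta(X))^+\le\E\theta(X+\delta\iota)-\E\theta(X)\le T\delta/\sqrt{2\pi t_0}.
\]
Exchange $f$ and $f_n$ for the negative part, and note that $\rho^{-2}\le1+2\pi t_0/\ell^2$.

(iii) Let $\N$ be the standard normal distribution function. For small $\epsilon>0$ take
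\[
f(t,b,m)=\tfrac12+\epsilon\tanh b_{t_0}-1_{\{\ell(m_{t_0}-1/2)>b_{t_0}\}} .
\]
Suppose players exit at $t_0$ if $X_{t_0}\le k$, and at $T$ otherwise. The indicator is then that of $\{B_{t_0}<z(k)\}$, where $z=z(k)$ solves $z=\ell\big(\N((k-z)/(\sigma\sqrt{t_0}))-\frac12\big)$. The conditional expectation of the flow is constant in time and increasing in $X_{t_0}$. So this rule is an MFE when $\psi(k)=0$, where
\[
\psi(k)=\tfrac12+\epsilon\,\E[\tanh B_{t_0}\,|\,X_{t_0}=k]-\N\Big(\frac{z(k)-\rho^2k}{\sigma\rho\sqrt{t_0}}\Big).
\]
Now $z$ is bounded, $z(0)=0$, and $z'(0)=\ell M/(1+\ell M)$, which exceeds $\rho^2$ because $q>1$. For small $\epsilon$ we thus have $\psi(0)=0$, $\psi'(0)<0$ and $\psi(\pm\infty)=\pm(\frac12+\epsilon)$. Hence $\psi$ has at least three zeros.
\hfill\qedsymbol

\section{A weak form of the smooth fit principle}\label{se:fit}

In this section and the next, $f$ is regular and satisfies assumption \textbf{A}. For a bounded Borel function $\psi(t,x)$, let
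\[
v_\psi(t,x)=\sup_{t\le\theta\le T}\E\int_t^\theta\psi(s,B^{t,x}_s)\,ds,
\]
where $B^{t,x}$ is the diffusion started from $(t,x)$. If $\psi$ is Lipschitz and nondecreasing in $x$, then $v_\psi$ is continuous, and nondecreasing in $x$. The smallest optimal time is then $\theta_\psi=\inf\{t\ge t_0:v_\psi(t,B_t)=0\}$.

\subsection{Where stopping can occur}

\begin{lemma}\label{le:local}
Suppose $\psi\le A$ everywhere and $\psi\le-c$ for $x\le x_1$, where $A,c>0$. Then $v_\psi(t,x)=0$ for $x\le x_1-R_0$, where $R_0$ depends only on $(A,c,T,\beta)$.
\end{lemma}
\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For large $R_0$, the function $w=A(T-t)\chi((x-x_1)/R_0)$ is nonnegative and satisfies $w_t+\beta w_x+\frac12w_{xx}+\psi\le0$. By It\^o's formula, $v_\psi\le w$.
\end{proof}

Set $\psi_0=f(\cdot,\cdot,0)+c_0/2$ and $\psi_1=f(\cdot,\cdot,1)$. By Lemma \ref{le:local}, we may fix $K'$ such that $v_{\psi_0}=0$ for $x\le-K'$. If $t_0>0$, let $\eta=t_0$. If $t_0=0$, use (A.3) to choose $\eta\in(0,T)$ with $v_{\psi_1}\ge\eta$ on $[0,\eta]\times[-\eta,\infty)$. Define the closed set
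\[
\RC=\{(t,x)\in[t_0,T]\times(-\infty,K]:\ t\ge\eta\text{ or }x\le-\eta\}.
\]
By (A.2), $v_{\psi_1}>0$ outside $\RC$ for $t_0\le t<T$. Say that an $\FF^B$-stopping time $\vartheta\in[t_0,T]$ \emph{stops in $\RC$} if $(\vartheta,B_\vartheta)\in\RC$ on $\{\vartheta<T\}$.

Call $\varphi(t,x)$ \emph{admissible} if $\psi_1\le\varphi\le\psi_0$, and $\varphi_x$ is continuous in $x$ and obeys the same upper and local lower bounds as $f_x$. In that case $\theta_\varphi$ stops in $\RC$. Moreover, for $t<T$, the zero set of $v_\varphi(t,\cdot)$ is a half-line $(-\infty,k_\varphi(t)]$ with $-K'\le k_\varphi(t)\le K$.

Constants below depend only on $t_0,T,\beta,K,c_0,\eta$, the bounds on $f$ and its derivatives, and any exponent shown as a subscript.

\subsection{Variation of the underlying path}
Let $H$ be the Cameron--Martin space, with norm $\|h\|_H=\|\dot h\|_{L^2}$. Call $\Psi:\C\to\R$ \emph{smooth} if it is bounded and Lipschitz and has, at every point, directional derivatives $D_h\Psi$ which are linear in $h\in H$.

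Let $I$ be a Wiener process, let $\varrho\in(0,1]$, and let $dY=\varrho^2\beta(Y)\,dt+\varrho\,dI$ with $Y_0=0$. To an $\FF^I$-progressive process $\alpha$ with $\E\int_0^T\alpha_t^2\,dt<\infty$ we associate
\begin{equation}\label{eq:h}
\Xi_t=\int_0^t\alpha_s\,dI_s,\qquad\dot h_t=\varrho^2\beta'(Y_t)h_t+\varrho\alpha_t,\quad h_0=0 .
\end{equation}
Part (i) of the next lemma is Bismut's formula.

\begin{lemma}\label{le:variation}
\begin{enumerate}[(i)]
\item If $\Psi$ is smooth, then $\E[D_h\Psi(Y)-\Psi(Y)\Xi_T]=0$.
\item Let $g_t(y)$ be nonanticipative and smooth in $y$, with bounds uniform in $t$. If $\theta$ is optimal for $g(Y)$ among stopping times with values in $[t_1,T]$, then
\[
\E\int_{t_1}^\theta\big(D_hg_t(Y)-g_t(Y)\Xi_t\big)\,dt=0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Both expressions are continuous in $\alpha\in L^2$, so we may assume that $\alpha$ is bounded. Let $Y^\epsilon$ solve the equation of $Y$ with $I$ replaced by $I^\epsilon=I+\epsilon\int_0^\cdot\alpha_s\,ds$. Then $(Y^\epsilon-Y)/\epsilon\to h$ uniformly and boundedly. Under the density $\mathcal Z^\epsilon=\exp(-\epsilon\Xi_T-\frac{\epsilon^2}2\int_0^T\alpha_s^2\,ds)$, the process $I^\epsilon$ is an $\FF^I$-Wiener process and $Y^\epsilon$ has the original law of $Y$. Thus $\E[\mathcal Z^\epsilon\Psi(Y^\epsilon)]$ is constant in $\epsilon$, which gives (i).

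Under the same density, the Snell envelope of $\int g(Y^\epsilon)$ in the filtration of $I^\epsilon$ remains a supermartingale in $\FF^I$. Hence $\E[\mathcal Z^\epsilon\int_{t_1}^\theta g_t(Y^\epsilon)\,dt]$ is at most the optimal value, with equality at $\epsilon=0$. Its derivative at $0$ vanishes, which gives (ii).
\end{proof}

We now fix the variation
\begin{equation}\label{eq:alpha}
\alpha_t=\nu e^{\nu I_t-\nu^2t/2},\qquad\Xi_t=e^{\nu I_t-\nu^2t/2}-1,\qquad\nu=2\big(\sup|\beta|+K/\eta\big).
\end{equation}
From here on, $h$ and $\Xi$ refer to this choice with $(\varrho,I,Y)=(1,W^0,B)$. On $\RC$ we have $x\le Kt/\eta$, and $W^0_t\le B_t+t\sup|\beta|$. Therefore
\begin{equation}\label{eq:sign}
\Xi_t\le0\qquad\text{whenever }(t,B_t)\in\RC .
\end{equation}
Define the \emph{smooth fit defect} of a time $\vartheta$ by
\[
S_\varphi(\vartheta)=\E\int_{t_0}^\vartheta\big(\varphi_x(t,B_t)h_t-\varphi(t,B_t)\Xi_t\big)\,dt .
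\]
By Lemma \ref{le:variation}, $S_\varphi(\theta_\varphi)=0$. The following converse shows that this single number detects premature stopping. It needs no Markov structure or regularity of $\vartheta$.

\begin{proposition}\label{pr:rigid}
Let $\varphi$ be admissible, and let $\vartheta\le\theta_\varphi$ stop in $\RC$. Then $\E[\theta_\varphi-\vartheta]\le C_\gamma|S_\varphi(\vartheta)|^\gamma$ for every $\gamma\in(0,1)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{le:variation}(ii) to $\theta_\varphi$ and the variation $\alpha1_{[0,\vartheta]}$. This gives
\[
-S_\varphi(\vartheta)=\E\Big[h_\vartheta\int_\vartheta^{\theta_\varphi}\varphi_x(t,B_t)\,e^{\int_\vartheta^t\beta'(B_s)ds}\,dt\Big]-\E\big[\Xi_\vartheta\,v_\varphi(\vartheta,B_\vartheta)\big].
\]
The last expectation is nonpositive, by \eqref{eq:sign} and because $v_\varphi\ge0$ vanishes at time $T$.

By Lemma \ref{le:local}, there is $R$ such that the flow $1_{\{x>R\}}-\frac12$ has value zero for $x\le K$. Since $B_\vartheta\le K$ on $\{\vartheta<T\}$, the strong Markov property yields
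\[
\E[\theta_\varphi-\vartheta]\le2\,\E A,\qquad\text{where }A=\int_\vartheta^{\theta_\varphi}1_{\{B_t\le R\}}\,dt .
\]
We have $B_t>-K'$ on $[t_0,\theta_\varphi)$, and $\varphi_x$ is bounded away from zero for $x\in[-K',R]$. Hence $\E[h_\vartheta A]\le C|S_\varphi(\vartheta)|$.

Finally, $h_\vartheta\ge c\,\vartheta\min_t\alpha_t$ and $\vartheta\ge\eta\wedge\inf\{t:B_t=-\eta\}$. So all negative moments of $h_\vartheta$ are bounded, uniformly in $\vartheta$. H\"older's inequality gives
\[
\E A\le\E[h_\vartheta A]^\gamma\,\E\big[Th_\vartheta^{-\gamma/(1-\gamma)}\big]^{1-\gamma}\le C_\gamma|S_\varphi(\vartheta)|^\gamma.\qedhere
\]
\end{proof}

\begin{corollary}\label{co:stable}
If $\varphi\le\widetilde\varphi$ are admissible and $|\widetilde\varphi-\varphi|+|\widetilde\varphi_x-\varphi_x|\le\epsilon$, then $\E|\theta_{\widetilde\varphi}-\theta_\varphi|\le C_\gamma\epsilon^\gamma$.
\end{corollary}
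\begin{proof}
We have $\theta_\varphi\le\theta_{\widetilde\varphi}$ and $|S_{\widetilde\varphi}(\theta_\varphi)|=|S_{\widetilde\varphi}(\theta_\varphi)-S_\varphi(\theta_\varphi)|\le C\epsilon$.
\end{proof}

\section{Proof of the selection theorem for regular flows}\label{se:proof}

Fix a strong MFE $\tau$, and let $m_t=\PP(\tau\le t\,|\,B)$. We may assume that $\sigma$ is small. Write $\Gamma=\log(1/\sigma)$. We write $a\approx b$ if $|a-b|\le C_\gamma\sigma^\gamma$ for every $\gamma\in(0,1)$.

\subsection{Beliefs}
Let $\Q$ be the equivalent measure under which $B$ and $W$ are independent Wiener processes. Set $Y=\rho^2X$ and $Z=\rho(\sigma B-W)$. Under $\Q$, the processes $Y/\rho$ and $Z$ are independent Wiener processes, and
\[
B=Y+\sigma\rho Z .
\]
Define
\begin{align*}
\Lambda_t&=\exp\Big(\int_0^{B_t}\beta(x)\,dx-\frac12\int_0^t(\beta'+\beta^2)(B_s)\,ds\Big),\\
\widetilde\Lambda_t&=\exp\Big(\int_0^{Y_t}\beta(x)\,dx-\frac{\rho^2}2\int_0^t(\beta'+\beta^2)(Y_s)\,ds\Big).
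\end{align*}
By It\^o's formula these are exponential $\Q$-martingales, and $d\PP=\Lambda_T\,d\Q$. Under $d\widetilde\PP=\widetilde\Lambda_T\,d\Q$ we have $dY=\rho^2\beta(Y)\,dt+\rho\,dI$ for a Wiener process $I$.

Both densities have $\Q$-moments of all orders, uniformly in $\sigma$. We will repeatedly use a consequence of H\"older's inequality: if $A$ is bounded and $\EQ|A|\approx0$, then $\EQ|AA'|\approx0$ for any $A'$ whose moments are all bounded uniformly in $\sigma$. In particular, $\E|A|\approx0$.

\begin{lemma}\label{le:filter}
\begin{enumerate}[(i)]
\item If $A$ is $\F^{B,W}_t$-measurable and $|A|\le1$, then $|\E[A\,|\,\F^X_t]-\EQ[A\,|\,Y]|\le C\sigma$. Moreover, $\E[\sup_{s\le t}|B_s-Y_s|\,|\,\F^X_t]\le C\sigma$.
\item Under $\widetilde\PP$, the time $\tau$ is optimal for an $\FF^X$-progressive process $\widehat g$ which satisfies $|\widehat g_t-\EQ[f(t,B_t,m_t)\,|\,Y]|\le C\sigma$.
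\end{enumerate}
\end{lemma}
\begin{proof}
The ratio $\Pi_t=\Lambda_t/\widetilde\Lambda_t$ satisfies $|\log\Pi_t|\le C\sigma(1+\|Z\|)$. As $Z$ is independent of $Y$ under $\Q$, this gives $\EQ[|\Pi_t-1|^2\,|\,Y]\le C\sigma^2$. Part (i) follows from Bayes' formula $\E[A\,|\,\F^X_t]=\EQ[\Pi_tA\,|\,Y]/\EQ[\Pi_t\,|\,Y]$. For (ii), take $\widehat g_t=\EQ[\Pi_tf(t,B_t,m_t)\,|\,Y]$. Then $\E\int_{t_0}^\theta f(t,B_t,m_t)\,dt=\widetilde\E\int_{t_0}^\theta\widehat g_t\,dt$ for every $\FF^X$-stopping time $\theta$.
\end{proof}

Call a Borel map $\theta:\C\to[0,T]$ \emph{monotone} if $\theta(y)\le\theta(y')$ whenever $y\le y'$ on $[\sigma^3,T]$. Players who use the same monotone map exit almost together. To state this, let $e_t=\sqrt t$ on $[\sigma^3,T]$, extended linearly to $e_0=0$.

\begin{lemma}\label{le:sync}
If $\theta$ is monotone, then $\EQ|\theta(Y)-\theta(B)|\approx0$ and $\EQ|\theta(Y+\sigma e)-\theta(B)|\approx0$.
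\end{lemma}
\begin{proof}
A union bound over dyadic intervals shows that $|Z|\le\Gamma e$ on $[\sigma^3,T]$, except with $\Q$-probability at most $C\Gamma\exp(-\Gamma^2/4)\le C\sigma$. On this event the three times lie between $\theta(B-2\sigma\Gamma e)$ and $\theta(B+2\sigma\Gamma e)$. By the Cameron--Martin theorem, the expectations of these two bounds differ by at most $C\sigma\Gamma\|e\|_H$. Finally, $\|e\|_H^2\le C\Gamma$.
\end{proof}

\subsection{Players do not exit late}

\begin{proposition}\label{pr:upper}
Let $\varphi=\bar f+C_1\sigma\Gamma$, where $C_1$ is a large enough constant. Then $\E(\tau-\theta_\varphi)^+\approx0$.
\end{proposition}
\begin{proof}
\textbf{Step 1: A criterion for exit.} Let $\psi$ be admissible, $t\in[t_0,T)$ and $a\le k_\psi(t)$. Suppose that, on $A=\{Y_t\le a\}$,
\begin{equation}\label{eq:criterion}
\E[f(s,B_s,m_s)\,|\,\F^X_s]\le\psi(s,Y_s)-C_2\sigma\qquad\text{for }s\ge t .
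\end{equation}
We claim that, if $C_2$ is a large enough constant, then $\tau\le t$ a.s.\ on $A$. Let $B'$ be the diffusion driven by $W^0$ and started from $(t,Y_t)$. Then $|B'_s-B_s|\le C|B_t-Y_t|$, so $\E[|B'_s-Y_s|\,|\,\F^X_s]\le C\sigma$ by Lemma \ref{le:filter}. The optimality of $\tau$ gives
\[
0\le\E\Big[1_A\int_t^{\tau\vee t}f(s,B_s,m_s)\,ds\Big]\le\E\Big[1_A\int_t^{\tau\vee t}(\psi(s,B'_s)-\sigma)\,ds\Big]\le-\sigma\,\E[1_A(\tau-t)^+].
\]
The last inequality holds because $v_\psi(t,Y_t)=0$ on $A$. This proves the claim.

\textbf{Step 2: Contagion at a fixed date.} Let $t_2=t_0\vee\Gamma^{-2}$, and fix $t\in[t_2,T)$. Let $P(a)$ be the statement that $\tau\le t$ a.s.\ on $\{Y_t\le a\}$. Step 1 with $\psi=\psi_0$ proves $P(-K')$.

Suppose $P(a)$ holds for some $a\in[-K',k_\varphi(t)]$. Since exit is irreversible, for all $s\ge t$ we have
\[
m_s\ge\Q(Y_t\le a\,|\,B)=\N\Big(-\frac{\rho Z_t}{\sqrt t}+\frac{a-Y_t+\sigma^2a}{\sigma\sqrt t}\Big).
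\]
On $\{Y_t\le a+\sigma^2\}$ it follows that $m_s\ge\xi-C\sigma\Gamma$, where $\xi=\N(-Z_t/\sqrt t)$. Under $\Q$, the variable $\xi$ is uniform and independent of $Y$. By Lemma \ref{le:filter}, on the same event,
\[
\E[f(s,B_s,m_s)\,|\,\F^X_s]\le\EQ[f(s,Y_s,\xi)\,|\,Y]+C\sigma\Gamma=\bar f(s,Y_s)+C\sigma\Gamma .
\]
The constant $C$ does not depend on $a$, $t$ or $C_1$. For large $C_1$, this is \eqref{eq:criterion} with $\psi=\varphi$, which is admissible when $\sigma$ is small. We obtain $P((a+\sigma^2)\wedge k_\varphi(t))$. After finitely many steps, $P(k_\varphi(t))$ holds.

\textbf{Step 3: All dates at once.} Choose a countable dense subset of $\{(t,x):t_2\le t<T,\ x\le k_\varphi(t)\}$, and apply Step 2 at each of its dates. By continuity of $Y$, almost surely $\tau\le t$ for every $t\in[t_2,T)$ such that $Y_t<k_\varphi(t)$. Hence
\[
\tau\le\theta^+(Y+\sigma e),\qquad\text{where }\theta^+(y)=\inf\{t\ge t_2:v_\varphi(t,y_t)=0\}.
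\]
The map $\theta^+$ is monotone. Since $\theta_\varphi$ stops in $\RC$, we have $\theta^+(B)=\theta_\varphi$ unless $B$ reaches $-\eta$ before time $\Gamma^{-2}$. That event has $\Q$-probability at most $\exp(-\eta^2\Gamma^2/2)\le C\sigma$. Lemma \ref{le:sync} completes the proof.
\end{proof}

\subsection{A monotone barrier}
Because of the drift, we do not know that $\tau$ is monotone in the signal. We therefore bound it from below by an equilibrium of an auxiliary game. In that game $Y$ is a Markov process, beliefs about $B$ are those of $\Q$, the flow is slightly lower, and exit is forbidden before $t_1=t_0\vee\sigma^3$. For a monotone stopping time $\theta\ge t_1$ of the raw canonical filtration of $\C$, define
\[
\mu^\theta_t(b)=\Q\big(\theta(\rho^2(b+\sigma W))\le t\big),\qquad
g^\theta_t(y)=\EQ f\big(t,y_t+\sigma\rho Z_t,\mu^\theta_t(y+\sigma\rho Z)\big)-C_3\sigma .
\]
Let $G=\{\min_{t\le\sigma^3}Y_t>-\eta\}$, and note that $\PP(G^c)\approx0$.

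\begin{proposition}\label{pr:barrier}
If $C_3$ is a large enough constant, there is such a stopping time $\theta$ with the following properties:
\begin{enumerate}[(i)]
\item under $\widetilde\PP$, $\theta(Y)$ is optimal for $g^\theta(Y)$ among stopping times in $[t_1,T]$;
\item $\theta(B)$ stops in $\RC$;
\item $\tau\ge\theta(Y)$ a.s.\ on $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Proof of (i):} For any $\theta$ as above, $\mu^\theta_t(b)$ depends only on the restriction of $b$ to $[\sigma^3,t]$ and is nonincreasing in it. On that interval, a perturbation of norm $\delta$ is dominated by the element $s\mapsto\delta((s/\sigma^3)\wedge1)$ of $H$. By the Cameron--Martin theorem, $\mu^\theta_t$ is therefore Lipschitz, with a constant depending only on $\sigma$. So $g^\theta_t$ is bounded, Lipschitz and nondecreasing, and it depends on the same portion of the path. Let
\[
V^\theta_t(y)=\sup_{t\le\vartheta\le T}\widetilde\E\int_t^\vartheta g^\theta_s(Y^{t,y})\,ds,
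\]
where $Y^{t,y}$ equals $y$ up to time $t$ and then follows the $\widetilde\PP$-dynamics of $Y$. The solution of a scalar equation is nondecreasing and Lipschitz in its starting point. Thus $V^\theta_t$ inherits the properties of $g^\theta$ just listed. By dynamic programming, $V^\theta$ is jointly continuous, and $V^\theta_t(Y)+\int_{t_1}^tg^\theta_s(Y)\,ds$ is the Snell envelope. Hence
\[
(\mathcal T\theta)(y)=\inf\{t\ge t_1:V^\theta_t(y)=0\}
\]
is a monotone raw stopping time which is optimal for $g^\theta$. The map $\mathcal T$ is nondecreasing.

Starting from $\theta_0\equiv t_1$, the iterates $\theta_{j+1}=\mathcal T\theta_j$ increase pointwise to a monotone raw stopping time $\theta$. Since $\{\theta\le t\}=\bigcap_j\{\theta_j\le t\}$, we have $\mu^{\theta_j}\to\mu^\theta$ and $g^{\theta_j}\to g^\theta$ pointwise. Dominated convergence gives (i).

\textbf{Proof of (ii):} Both $g^{\theta_j}_t(y)$ and $\widehat g_t$ strictly exceed $\psi_1-C\sigma$, evaluated at $(t,y_t)$ and $(t,Y_t)$ respectively. Let $\widetilde v$ be the value function of the flow $\psi_1-C\sigma$ for the $\widetilde\PP$-dynamics. Driving the two diffusions by the same noise shows that $|\widetilde v-v_{\psi_1}|\le C'\sigma$. By the choice of $\eta$ and by (A.2), for small $\sigma$ we have $\widetilde v>0$ outside $\RC$ when $t_0\le t<T$. Since $V^{\theta_j}_t(y)\ge\widetilde v(t,y_t)$, each $\theta_{j+1}(B)$ stops in $\RC$. As $\RC$ is closed, so does $\theta(B)$.

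\textbf{Proof of (iii):} By Lemma \ref{le:comparison}, $\tau$ is at least the first zero of $\widetilde v(t,Y_t)$ in $[t_0,T]$. Hence $\tau\ge t_1=\theta_0$ on $G$.

Next we show that $G$ is almost evident, in the sense of \cite{MoS}: a player whose signal lies in $G$ is nearly sure that another player's does too. With $W'$ an independent copy of $W$, let
\[
Y'=\rho^2(B+\sigma W')=\rho^2Y+\rho^2\sigma(\rho Z+W').
\]
Recall that $1-\rho^2=\rho^2\sigma^2$. On $G$, the process $Y'$ can reach $-\eta$ by time $\sigma^3$ only if $\rho Z+W'$ reaches $-\sigma\eta$ by that time. Therefore
\begin{equation}\label{eq:evident}
\EQ\big[\Q(G^c\,|\,B)\,\big|\,Y\big]\le\exp\big(-\eta^2/(4\sigma)\big)\le\sigma\qquad\text{on }G .
\end{equation}

Suppose now that $\tau\ge\theta_j(Y)$ on $G$. Then $m_t\le\mu^{\theta_j}_t(B)+\Q(G^c\,|\,B)$. By \eqref{eq:evident} and Lemma \ref{le:filter}(ii), we have $\widehat g_t>g^{\theta_j}_t(Y)$ on $G$ for $t\ge t_1$, provided $C_3$ is large. The required size of $C_3$ does not depend on $j$. Since $G\in\F^X_{t_1}$ and $\tau\ge t_1$ on $G$, the proof of Lemma \ref{le:comparison} applies with both stopping times modified only on $G$. It gives $\tau\ge\theta_{j+1}(Y)$ on $G$, and (iii) follows by induction.
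\end{proof}

\subsection{The barrier satisfies smooth fit for the Laplacian flow}

\begin{proposition}\label{pr:identity}
The stopping time of Proposition \ref{pr:barrier} satisfies $S_{\bar f}(\theta(B))\approx0$.
\end{proposition}
\begin{proof}
Write $\mu_t=\mu^\theta_t(B)$. With $Y'$ as above, Lemma \ref{le:sync} gives
\begin{equation}\label{eq:sync}
\EQ\int_{t_1}^T\mu_t(1-\mu_t)\,dt=\tfrac12\,\EQ|\theta(Y)-\theta(Y')|\approx0 .
\end{equation}
By the Cameron--Martin formula, for deterministic $k\in H$,
\[
D_k\mu^\theta_t(b)=\frac1\sigma\,\EQ\Big[\big(1_{\{\theta(\rho^2(b+\sigma W))\le t\}}-\mu^\theta_t(b)\big)\int_0^T\dot k_s\,dW_s\Big].
\]
So $\mu^\theta_t$ and $g^\theta_t$ are smooth. By H\"older's inequality, for every $p>1$,
\begin{equation}\label{eq:grad}
|D_k\mu_t|\le C_p\,\sigma^{-1}\|k\|_H\,\big(\mu_t(1-\mu_t)\big)^{1/p}.
\end{equation}

Define $\widetilde h$ and $\widetilde\Xi$ by \eqref{eq:h} and \eqref{eq:alpha} for the process $Y$ under $\widetilde\PP$, with $\varrho=\rho$. Lemma \ref{le:variation}(ii) and Proposition \ref{pr:barrier}(i) yield
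\begin{equation}\label{eq:foc}
\EQ\Big[\widetilde\Lambda_T\int_{t_1}^T1_{\{\theta(Y)>t\}}\big(f_x\widetilde h_t+f_uD_{\widetilde h}\mu_t-(f-C_3\sigma)\widetilde\Xi_t\big)\,dt\Big]=0 .
\end{equation}
Here and below, functions of $(t,x,u)$ are evaluated at $(t,B_t,\mu_t)$.

We have $W^0=B-\int\beta(B)\,ds$ and $\rho I=Y-\rho^2\int\beta(Y)\,ds$, so $\|I-W^0\|\le C\sigma(1+\|B\|+\|Z\|)$. From the explicit formulas and Gronwall's lemma, $|\widetilde\Lambda_T-\Lambda_T|$, $\|\widetilde\Xi-\Xi\|$ and $\|\widetilde h-h\|_H$ are $O(\sigma)$ in every $L^p(\Q)$. Now remove the tildes and the term $C_3\sigma$ from \eqref{eq:foc}. The error is $O(\sigma)$, except in the middle term. There, by \eqref{eq:grad} and H\"older's inequality, it is at most
\[
C\,\EQ\int_{t_1}^T\big|D_{\widetilde\Lambda_T\widetilde h-\Lambda_Th}\,\mu_t\big|\,dt\le C_p\Big(\EQ\int_{t_1}^T\mu_t(1-\mu_t)\,dt\Big)^{1/p}.
\]
Since $p>1$ is arbitrary, this error is $\approx0$ by \eqref{eq:sync}. All factors other than the indicator are now functions of $B$. Conditioning on $B$, we obtain
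\begin{equation}\label{eq:foc2}
\E\int_{t_1}^T(1-\mu_t)\big(f_xh_t+f_uD_h\mu_t-f\,\Xi_t\big)\,dt\approx0 .
\end{equation}

The term containing $D_h\mu_t$ is not small, but it is an exact derivative. Let
\[
\Phi(t,x,u)=\int_u^1f(t,x,u')\,du',\qquad\Psi=(1-u)f-\Phi,
\]
so that $\Psi_u=(1-u)f_u$. Lemma \ref{le:variation}(i), applied to $b\mapsto\Psi(t,b_t,\mu^\theta_t(b))$, gives
\[
\E\big[\Psi_xh_t+(1-\mu_t)f_uD_h\mu_t-\Psi\,\Xi_t\big]=0 .
\]
Integrate this in $t$ and subtract it from \eqref{eq:foc2}. The result is
\[
\E\int_{t_1}^T(\Phi_xh_t-\Phi\,\Xi_t)\,dt\approx0 .
\]
The function $\Phi-(1-u)\bar f$ and its $x$-derivative are Lipschitz in $u$ and vanish at $u=0$ and $u=1$. They are thus bounded by $Cu(1-u)$. By \eqref{eq:sync} we may replace $\Phi$ by $(1-u)\bar f$, which gives
\[
\E\int_{t_1}^{\theta(Y)}\big(\bar f_x(t,B_t)h_t-\bar f(t,B_t)\Xi_t\big)\,dt\approx0 .
\]
Finally, replace $\theta(Y)$ by $\theta(B)$ using Lemma \ref{le:sync}, and replace $t_1$ by $t_0$.
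\end{proof}

\subsection{Conclusion}
Let $\varphi$ be as in Proposition \ref{pr:upper}, and let $\theta$ be the barrier. Propositions \ref{pr:upper} and \ref{pr:barrier}(iii), with Lemma \ref{le:sync}, give
\begin{equation}\label{eq:sandwich}
\E(\theta(B)-\tau)^+\approx0,\qquad\E(\tau-\theta_\varphi)^+\approx0 .
\end{equation}
The time $\vartheta=\theta(B)\wedge\theta_\varphi$ stops in $\RC$, and $\E|\vartheta-\theta(B)|\approx0$ by \eqref{eq:sandwich}. Hence $S_\varphi(\vartheta)\approx S_{\bar f}(\theta(B))\approx0$. Proposition \ref{pr:rigid} gives $\E[\theta_\varphi-\vartheta]\approx0$, and then \eqref{eq:sandwich} gives $\E|\tau-\theta_\varphi|\approx0$. By Corollary \ref{co:stable},
\begin{equation}\label{eq:final}
\E|\tau-\theta_{\bar f}|\le C_\gamma\sigma^\gamma
\end{equation}
for every strong MFE $\tau$. Lemma \ref{le:extremal} extends this estimate to all MFEs.

For the $n$-player game, the flow \eqref{eq:fn} is $f_n(t,x,u)=\E f(t,x,N_u/n)$, where $N_u$ is binomial with parameters $n-1$ and $u$. It is regular with the same bounds as $f$, and $f(\cdot,\cdot,1)\le f_n\le f(\cdot,\cdot,0)$. So \eqref{eq:final} holds for $f_n$, with a constant independent of $n$. Its Laplacian flow is
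\[
\bar f_n(t,x)=\frac1n\sum_{j=0}^{n-1}f(t,x,j/n).
\]
This function is admissible and at least $\bar f$. It lies within $C/n$ of $\bar f$, together with its $x$-derivative. Corollary \ref{co:stable} and Lemma \ref{le:extremal} now give $\E|\tau^i-\theta_{\bar f}|\le C_\gamma(\sigma+1/n)^\gamma$ for every Nash equilibrium. By Lemma \ref{le:onetime} below, $\theta_{\bar f}=\tau_*$. This proves Theorem \ref{th:selection} for regular flows.
\hfill\qedsymbol

\appendix
\section{Proof of Theorem \ref{th:selection} for general flows}

Here only assumption \textbf{A} is in force.

\begin{lemma}\label{le:onetime}
The Laplacian problem has a unique optimal time.
\end{lemma}
\begin{proof}
Let $v=v_{\bar f}$. For $x<x'$, monotonicity gives
\[
0\le v(t,x')-v(t,x)\le\int_t^T\big(\E\bar f(s,B^{t,x'}_s)-\E\bar f(s,B^{t,x}_s)\big)\,ds .
\]
By Girsanov's theorem the integrand is at most $C(x'-x)/\sqrt{s-t}$. So $v$ is Lipschitz in $x$, and it is continuous by dynamic programming. Let $\tau_*(b)=\inf\{t\ge t_0:v(t,b_t)=0\}$. Then $\tau_*(B)$ is the smallest optimal time.

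Let $\theta$ be any optimal time. For $\delta>0$, set $B^\delta_t=B_t+\delta t$ and $\vartheta=\tau_*(B^\delta)$. By (A.3), $\vartheta>0$. The diffusion $B'$ started from $(\vartheta,B^\delta_\vartheta)$ and driven by $W^0$ therefore stays strictly above $B$. We have
\[
0\le\E\int_\vartheta^{\theta\vee\vartheta}\bar f(t,B_t)\,dt\le\E\int_\vartheta^{\theta\vee\vartheta}\bar f(t,B'_t)\,dt\le\E\,v(\vartheta,B^\delta_\vartheta)=0 .
\]
Since $\bar f$ is strictly increasing in $x$, this forces $\theta\le\tau_*(B^\delta)$. As $\delta\to0$, the law of $B^\delta$ converges to that of $B$ in total variation. Hence $\E\theta\le\E\tau_*(B)$, and so $\theta=\tau_*(B)$.
\end{proof}

Extend $f$ by $f(t,x,u)=f(t,x,0\vee u\wedge1)$. Let $\xi$ and $\xi'$ be independent, with a smooth density supported in $[0,1]$, and set
\[
f^{\pm,j}(t,x,u)=\E f(t,x\pm\xi/j,u\mp\xi'/j)+(\tanh x\pm2)/j .
\]
These flows are regular, and $f^{-,j}\le f^{-,j+1}\le f\le f^{+,j+1}\le f^{+,j}$. For every $t$ and almost every $x$, their Laplacian flows converge to $\bar f(t,x)$, and $f^{-,j}(t,x,1)\to f(t,x,1)$. Since $B_t$ has a density for $t>0$, they satisfy assumption \textbf{A} for large $j$.

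Their Laplacian optimal times $\tau^{\pm,j}_*$ are monotone in $j$. By dominated convergence, the limits are optimal for $\bar f$, so both equal $\tau_*$ by Lemma \ref{le:onetime}. By Lemma \ref{le:extremal}, every equilibrium strategy for $f$ lies between equilibrium strategies for $f^{-,j}$ and $f^{+,j}$. The regular case therefore gives
\[
\limsup_{\sigma+1/n\to0}\mathcal E(\sigma,n)\le\E\big[\tau_*^{+,j}-\tau_*^{-,j}\big]
\]
for all large $j$. The right side tends to zero as $j\to\infty$.
\hfill\qedsymbol

\end{document}
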